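\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sL}{{\mathcal L}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Automorphisms and transcendental cohomology]{A short proof of the
Esnault--Srinivas theorem for surfaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esnault and Srinivas proved that an automorphism of a surface over a finite
field has finite order on the part of $\ell$-adic cohomology orthogonal to
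the orbit of a polarization. We give a short proof, which involves no study
of eigenvalues, by treating the statement as one about function fields.
\end{abstract}
\maketitle

\section{Introduction}

The entropy of an automorphism $\varphi$ of a complex projective surface is
the logarithm of the spectral radius of $\varphi$ on cohomology. By Hodge
theory, $\varphi$ has finite order on the transcendental part of $H^2$, which
therefore contributes nothing to the entropy. Following an observation of
Oguiso to this effect, Esnault and Srinivas established the analogue in
positive characteristic \cite[Theorem~1.1]{ES}. Throughout this note,
surfaces are smooth, projective and geometrically connected.

\begin{thm}[Esnault--Srinivas]\label{main}
Let $X$ be a surface over a finite field $\F_q$ of characteristic $p$, with a
polarization $\Theta$ and an arbitrary automorphism $\varphi$. Put
$\bar X=X\otimes_{\F_q}\bar\F_p$ and fix a prime $\ell\ne p$. Denote by
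\[
V\subset H^2_{\text{\rm \'et}}(\bar X,\Q_\ell(1))
\]
the largest $\varphi$-stable subspace orthogonal to $[\Theta]$ for the cup
product. Then some positive power of $\varphi$ is the identity on $V$.
\end{thm}

Specialization removes the hypothesis on the ground field.

\begin{cor}\label{anyfield}
The same holds for a polarized surface over any algebraically closed field in
which $\ell$ is invertible.
\end{cor}

The proof in \cite{ES} goes through the classification of surfaces, with an
argument for each class. Our starting point is that transcendental cohomology
is a functor of the function field. We prove the theorem for all birational
self-maps at once. This leaves us free to blow up, to discard fibers and to
take quotients, and most of the case analysis then disappears.

\begin{enumerate}
\item All surfaces of positive Kodaira dimension are covered by one remark: a
map which fixes a nonconstant rational function has finite order on
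transcendental cohomology. The genus and the singularities of the fibers play
no role. We need neither canonical models, nor the theory of elliptic and
quasi-elliptic fibrations, nor a base change to produce a section.

\item Abelian surfaces form the longest case in \cite{ES}. It is divided there
into four subcases, and uses the weights of Frobenius, Tate's theorem on
endomorphisms and Dirichlet's unit theorem. Here it is reduced to the other
cases by dividing by $-1$.

\item On a K3 surface, we use the Torelli theorem to write down an
automorphism which agrees with a power of $\varphi$ on divisors and is trivial
on transcendental cohomology. This takes the place of the results of Lieblich
and Maulik on cones and on the index of specialized automorphism groups
\cite[Theorem~6.1]{LM}, and of the argument with the Hodge--Riemann relations
and Kronecker's theorem which follows them in \cite{ES}.
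\end{enumerate}

In particular, the integrality of characteristic polynomials, which \cite{ES}
draws from the work of Deligne and of Katz--Messing, is not needed. Two
substantial inputs of the original proof do remain: the classification in
Kodaira dimension $\le0$, and the lifting of K3 surfaces to characteristic
$0$ together with their line bundles. So our proof is not purely arithmetic
either. The three theorems on which the K3 case relies are stated in
Section~\ref{sec:K3}. Each of them already underlies \cite[Theorem~6.1]{LM}.

Several of the ideas are borrowed. Lemmas~\ref{finite} and~\ref{reduction}
are variants of reductions made in \cite[\S2]{ES}, and the Leray spectral
sequence is applied to elliptic surfaces in \cite[\S3]{ES}. The comparison of
an abelian surface with its Kummer surface is classical \cite{PSS}. The method
of Section~\ref{sec:K3}, which is to lift, to apply the Torelli theorem and to
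specialize back, is that of \cite{LM}, cut down to a single automorphism.
Related treatments of K3 surfaces are \cite{Jang} and \cite[\S2]{Mat}.

For completeness, we also give a short proof, without case distinctions, of
the consequence for entropy \cite[Theorem~1.3 and Corollary~1.4]{ES}.

\begin{thm}\label{entropy}
In the setting of Theorem~\ref{main} or of Corollary~\ref{anyfield}, and for
any embedding $\bar\Q_\ell\hookrightarrow\C$, the spectral radius of $\varphi$
on the whole $\ell$-adic cohomology equals its spectral radius on the span of
the classes $\varphi^n[\Theta]$, $n\in\Z$.
\end{thm}

Comparisons of cohomological and numerical spectral radii are now known in
every dimension, by work of Truong \cite{Truong} and Xie \cite{Xie}; see also
\cite{Shu}, and \cite{Hu} for abelian varieties. They bound the eigenvalues on
$V$ by the spectral radius on divisors, which does not give
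Theorem~\ref{main}. We do not use them, nor do we assume any result of
\cite{ES}.

\section{Preliminaries and reduction to a birational statement}

Until the end of Section~\ref{sec:K3} we work over $k=\bar\F_p$, and write
$H^i(Z)$ for $H^i_{\text{\rm \'et}}(Z,\Q_\ell(1))$. Every element of $GL_r(k)$
has finite order, since its entries lie in a finite field.

\begin{lem}\label{finite}
An automorphism $\varphi$ of a projective $k$-scheme $Z$ has finite order if
\begin{itemize}
\item[(i)] $\varphi^*L\cong L$ for some ample line bundle $L$, or
\item[(ii)] $Z$ is a reduced curve.
\end{itemize}
\end{lem}

\begin{proof}
In case (i), embed $Z$ by the complete linear system of a power of $L$. Then
$\varphi$ is induced by an element of some $GL_r(k)$. In case (ii), choose a
smooth point on each component of $Z$. These points have finite orbits,
because they are defined, along with $Z$ and $\varphi$, over a finite field.
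A power of $\varphi$ thus fixes their sum, which is an ample Cartier divisor,
and (i) applies.
\end{proof}

Let $X$ be a surface over $k$, and $\Num(X)$ its lattice of divisors modulo
numerical equivalence. We define the {\em transcendental cohomology} of $X$ as
\[
T(X)={\rm image}\Big(H^2(X)\to\varinjlim_U H^2(U)\Big),
\]
where $U$ runs over the dense open subsets of $X$. By purity, the kernel of
$H^2(X)\to H^2(U)$ is spanned by the classes of the curves in $X\setminus U$.
So the kernel of $H^2(X)\to T(X)$ is $\Num(X)\otimes\Q_\ell$. The cup product
is nondegenerate on this subspace, so its orthogonal complement maps
isomorphically onto $T(X)$. We obtain an orthogonal decomposition, preserved
by the automorphisms of $X$:
\begin{equation}\label{decomp}
H^2(X)=\big(\Num(X)\otimes\Q_\ell\big)\oplus T(X).
\end{equation}

Blowing up a point does not change the direct limit, and adds only a divisor
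class to $H^2$. Hence it does not change $T(X)$. By resolving indeterminacy,
we see that the pullback on direct limits along a dominant rational map of
surfaces $X\dashrightarrow S$ sends $T(S)$ into $T(X)$. Thus {\em $T(X)$ is a
functor of the function field $k(X)$}. We shall prove:

\begin{thm}\label{bir}
Every birational self-map $\varphi$ of a surface $X$ over $k$ has finite
order on $T(X)$.
\end{thm}

\begin{lem}\label{reduction}
Theorem~\ref{bir} implies Theorem~\ref{main}.
\end{lem}

\begin{proof}
The space $V$ is the orthogonal complement of the classes
$\varphi^n[\Theta]$, $n\in\Z$. Let $M$ be their orthogonal complement in
$\Num(\bar X)$. By \eqref{decomp}, $V=(M\otimes\Q_\ell)\oplus T(\bar X)$.
The lattice $M$ is negative definite by the Hodge index theorem, so its group
of isometries is finite.
\end{proof}

In proving Theorem~\ref{bir}, we may replace $X$ by any birational surface and
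$\varphi$ by any positive power.

\section{Using invariant functions and the classification}\label{sec:class}

\begin{prop}\label{pencil}
Theorem~\ref{bir} holds if $\varphi$ fixes a nonconstant function
$f\in k(X)$.
\end{prop}

\begin{proof}
After blowing up, $f$ is a morphism $X\to\PP^1$. Its generic fiber is a
regular projective curve over $k(f)$, so $\varphi$ acts on it as an
automorphism. We may therefore choose a dense affine open $U\subset\PP^1$ such
that $\varphi$ is an automorphism of $X_U=f^{-1}(U)$ over $U$, and such that
the sheaves ${\mathcal H}^i=R^if_*\Q_\ell(1)$ are lisse on $U$. As $U$ is an
affine curve, $H^2(U,{\mathcal H}^0)=0$. The Leray spectral sequence then
gives a $\varphi$-equivariant exact sequence
\[
0\to H^1(U,{\mathcal H}^1)\to H^2(X_U)\to H^0(U,{\mathcal H}^2).
\]
Let $C$ be the reduced fiber over a closed point of $U$. By proper base
change, the stalk of ${\mathcal H}^i$ at that point is $H^i(C)$.

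By Lemma~\ref{finite}(ii), some power $\varphi^n$ is the identity on $C$. It
is then the identity on one stalk of ${\mathcal H}^1$. Since this sheaf is
lisse and $U$ is connected, $\varphi^n$ is the identity on
${\mathcal H}^1|_U$, and hence on $H^1(U,{\mathcal H}^1)$.

Represent a given element of $T(X)$ by a class $t\in H^2(X)$ orthogonal to all
divisors. Then $t$ has degree $0$ on each component of $C$, so $t|_C=0$. The
section of ${\mathcal H}^2|_U$ defined by $t$ vanishes in one stalk, and so is
zero. Thus $t|_{X_U}$ lies in $H^1(U,{\mathcal H}^1)$ and is fixed by
$\varphi^n$. So is its image in $T(X)$.
\end{proof}

\begin{cor}\label{rest}
Theorem~\ref{bir} holds if $X$ is birational neither to an abelian surface nor
to a K3 surface.
\end{cor}

\begin{proof}
Suppose that the Kodaira dimension $\kappa$ of $X$ is positive. Then
$H^0(X,\omega_X^{\otimes m})$ has dimension at least $2$ for some $m>0$. The
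birational map $\varphi$ acts linearly on this $k$-vector space, so a power of
it acts trivially. That power fixes the ratio of two independent sections, and
Proposition~\ref{pencil} applies.

If $\kappa=-\infty$, then $X$ is birational to the product of a curve with
$\PP^1$ \cite[Chapter~13]{Bad}, and $T(X)=0$.

If $\kappa=0$, we take $X$ minimal, so that $\varphi$ is an automorphism
\cite[Theorem~10.21]{Bad}. A minimal surface with $\kappa=0$ is abelian, K3 or
Enriques, or else has $b_2=2$ \cite{BM2,BM3}. The Picard number of an Enriques
surface equals $b_2$ in every characteristic \cite[Theorem~4]{BM3}, so that
$T(X)=0$. If $b_2=2$, then $T(X)$ is a nondegenerate quadratic space of
dimension at most $1$, on which the isometry $\varphi$ is $\pm1$.
\end{proof}

\section{Eliminating the case of an abelian surface}

\begin{prop}\label{abelian}
If Theorem~\ref{bir} holds for the surfaces which are not birational to an
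abelian surface, then it holds for all surfaces.
\end{prop}

\begin{proof}
A birational self-map $\varphi$ of an abelian surface $A$ is an automorphism
of the variety $A$. The origin has a finite orbit, so after passing to a power
we may assume that $\varphi$ fixes it. Then $\varphi$ is a group automorphism,
and commutes with $\iota=-{\rm id}_A$. Let $S$ be a surface with function
field $k(A)^\iota$, and $\pi:A\dashrightarrow S$ the quotient map. Then
$\varphi$ acts birationally on $S$, and $\pi^*:T(S)\to T(A)$ is
$\varphi$-equivariant.

The map $\pi^*$ is surjective. Indeed, $k(A)/k(S)$ is Galois of degree $2$,
also when $p=2$, so over a dense open subset of $S$ the map $\pi$ is an
\'etale double cover with involution $\iota$. Moreover $\iota$ acts trivially
on $H^2(A)$, which is, up to twist, the second exterior power of $H^1(A)$.
Define $\pi_*:H^2(A)\to H^2(S)$ by means of a blow-up of $A$ on which $\pi$ is
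regular. Then for $t\in H^2(A)$ we have $\pi^*\pi_*t=t+\iota^*t=2t$ on a dense
open subset of $A$.

It remains to see that $S$ is not birational to an abelian surface. If it
were, $\pi$ would be, up to translation, a surjective homomorphism $h$ of
abelian surfaces satisfying $h\circ\iota=h$. This gives $2h=0$, which is
absurd.
\end{proof}

\section{The remaining case of a K3 surface}\label{sec:K3}

We quote three theorems. Let $\rho$ denote the Picard number and $W$ the ring
of Witt vectors of $k$.

\begin{enumerate}
\item[(A)] {\em Lifting.} A K3 surface $X$ over $k$ with $2\le\rho\le21$ is
the closed fiber of a smooth projective $W$-scheme $\sX$ such that
$\Pic(\sX)\to\Pic(X)$ is an isomorphism.

\item[(B)] {\em The Torelli theorem} (\cite{PSS}, see
\cite[Chapter~7, Theorem~5.3]{Huy}). If $Y$ is a complex projective K3
surface, every Hodge isometry of $H^2(Y,\Z)$ which takes some ample class to
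an ample class is induced by an automorphism of $Y$.

\item[(C)] {\em The Matsusaka--Mumford theorem}
\cite[Theorem~2 and Corollary~1]{MM}. Let $\sX$ be smooth and projective over
a discrete valuation ring, with geometrically connected fibers, and assume
that the closed fiber is not birationally ruled. Let $\sL,\sL'$ be ample line
bundles on $\sX$. An automorphism of the generic fiber which pulls $\sL$ back
to $\sL'$ extends to an automorphism of $\sX$.
\end{enumerate}

For surfaces of finite height, (A) is \cite[Corollary~4.2]{LM}, which holds
for every $p$. Infinite height does not occur in the given range. In that case
the Frobenius eigenvalues on $H^2(X)$ are roots of unity, and the Tate
conjecture for K3 surfaces with $\rho\ge2$ \cite[Theorem~1.4]{Cha} gives
$\rho=22$. (In \cite[\S3]{LM}, and thus in \cite{ES}, infinite height is dealt
with by Artin's earlier theorem on elliptic K3 surfaces and a deformation
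argument. We quote \cite{Cha} since it is stated for every $p$.)

\begin{prop}\label{K3}
Theorem~\ref{bir} holds if $X$ is a K3 surface.
\end{prop}

\begin{proof}
As $X$ is minimal of Kodaira dimension $0$, the map $\varphi$ is an
automorphism. Put $P=\Pic(X)=\Num(X)$, and let $L\in P$ be ample. If $\rho=1$,
then $\varphi^*L\cong L$ and Lemma~\ref{finite}(i) applies. If $\rho=22$, then
$T(X)=0$. Otherwise, choose $\sX$ as in (A).

Identify an algebraic closure of the fraction field of $W$ with $\C$, and put
$Y=\sX_\C$ and $H=H^2(Y,\Z(1))$. Then $P=\Pic(\sX)$ is a nondegenerate
sublattice of $H$. Smooth proper base change gives an isometry
$H\otimes\Q_\ell\cong H^2(X)$ compatible with Chern classes, under which
$P^\perp\otimes\Q_\ell$ corresponds to $T(X)$.

Choose $d>0$ with $dH\subset P\oplus P^\perp$, and replace $\varphi$ by a
power which acts trivially on $P/dP$. Consider the isometry
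\[
g=\varphi^*\oplus{\rm id}\quad\text{of}\quad
H\otimes\Q=(P\otimes\Q)\oplus(P^\perp\otimes\Q).
\]
If $x\in H$ and $dx=a+b$ with $a\in P$, $b\in P^\perp$, then
$g(x)-x=(\varphi^*a-a)/d$ lies in $P$. The same applies to $g^{-1}$, so
$g(H)=H$. Since $H^{2,0}$ and $H^{0,2}$ are orthogonal to $P$, the isometry
$g$ preserves the Hodge structure. The lifts $\sL,\sL'$ of $L,\varphi^*L$ to
$\sX$ are ample, because they are ample on the closed fiber, and
$g[\sL]=[\sL']$. By (B), $g$ is induced by an automorphism of $Y$.

This automorphism, and the isomorphism between the pullback of $\sL$ and
$\sL'$, are defined over the fraction field of a discrete valuation ring $R$
finite over $W$. The residue field of $R$ is $k$, and $X$ is not birationally
ruled. By (C), the automorphism extends to $\sX_R$. Its restriction $\psi$ to
$X$ acts on $H^2(X)$ as $g$, by functoriality of the base change isomorphism.
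Hence
\[
\psi^*L\cong\varphi^*L,\qquad \psi^*={\rm id}\ \text{ on }T(X).
\]
By the first relation and Lemma~\ref{finite}(i), the automorphism
$\varphi\circ\psi^{-1}$ has finite order. By the second, it acts on $T(X)$ in
the same way as $\varphi$.
\end{proof}

Corollary~\ref{rest} and Propositions~\ref{abelian} and~\ref{K3} prove
Theorem~\ref{bir}, and with it Theorem~\ref{main}.

\section{Some consequences}

\subsection{Arbitrary ground fields}

\begin{proof}[Proof of Corollary~\ref{anyfield}]
Spread out the surface, the polarization and the automorphism to a smooth
projective polarized family with an automorphism, over a finitely generated
subring of the ground field in which $\ell$ is invertible. The groups $H^2$ of
the geometric fibers form a lisse sheaf. Specialization to a closed point is
therefore an isomorphism on $H^2$. It respects $\varphi$, $[\Theta]$ and the
cup product, and hence $V$. Closed points have finite residue fields, so
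Theorem~\ref{main} applies.
\end{proof}

\subsection{Entropy and cohomology of odd degree}

The estimate on $H^1$ below is a form of Weil's classical positivity argument
for endomorphisms of abelian varieties.

\begin{proof}[Proof of Theorem~\ref{entropy}]
We write $X$ for the surface over the algebraically closed field. Let
$N\subset H^2(X)$ be the span of the classes $\varphi^n[\Theta]$, and
$\lambda$ the spectral radius of $\varphi$ on $N$. These classes generate a
nonzero lattice of which $\varphi$ is an automorphism, so $\lambda\ge1$.
The quotient $H^2(X)/N$ is dual to $V=N^\perp$, on which $\varphi$ has finite
order. Thus $\varphi$ has spectral radius $\lambda$ on $H^2(X)$. So does
$\varphi^{-1}$, because the eigenvalues of an isometry are stable under
inversion. The action on $H^0$ and $H^4$ is trivial, and $H^3$ is dual to
$H^1$. It now suffices to bound the eigenvalues of $\varphi$ on $H^1(X)$ by
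$\sqrt\lambda$, since the same bound then applies to $\varphi^{-1}$.

Let $a:X\to A$ be an Albanese map, so that $H^1(A)=H^1(X)$. Let
$u\in\End(A)$ be such that $a\circ\varphi$ and $u\circ a$ differ by a
translation. Choose an ample divisor $D$ on $A$ and a smooth hyperplane
section $C\subset X$. By the theorem of the cube,
\[
Q(v)=\deg\,(v\circ a|_C)^*D
\]
is a quadratic form on the lattice $\End(A)$. If $v\neq0$, then $v$ is nonzero
on $H^1(A)$, which injects into $H^1(C)$ by the weak Lefschetz theorem. So
$v\circ a|_C$ is nonconstant, and $Q(v)>0$. Being rational, $Q$ is then
positive definite on $\End(A)\otimes\R$, and $\sqrt Q$ is a norm on this
algebra. For every $r>\lambda$ we have
\[
Q(u^n)=C\cdot(\varphi^n)^*a^*D=O(r^n)\qquad(n\to\infty).
\]
An eigenvalue $\alpha\in\C$ of $\varphi$ on $H^1(X)$ is a root of the minimal
polynomial of $u$. There is thus a linear map $\R[u]\to\C$ sending $u^n$ to
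$\alpha^n$ for all $n\ge0$. It follows that $|\alpha|^n=O(r^{n/2})$ for every
$r>\lambda$, that is, $|\alpha|\le\sqrt\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bad} L. B\u adescu, {\em Algebraic surfaces}, Universitext,
Springer, 2001.

\bibitem{BM2} E. Bombieri, D. Mumford, {\em Enriques' classification of
surfaces in char.~$p$, II}, in: Complex analysis and algebraic geometry,
Iwanami Shoten, 1977, 23--42.

\bibitem{BM3} E. Bombieri, D. Mumford, {\em Enriques' classification of
surfaces in char.~$p$, III}, Invent. Math. {\bf 35} (1976), 197--232.

\bibitem{Cha} F. Charles, {\em Birational boundedness for holomorphic
symplectic varieties, Zarhin's trick for K3 surfaces, and the Tate
conjecture}, Ann. of Math. (2) {\bf 184} (2016), 487--526.

\bibitem{ES} H. Esnault, V. Srinivas, {\em Algebraic versus topological
entropy for surfaces over finite fields}, Osaka J. Math. {\bf 50} (2013),
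827--846; arXiv:1105.2426.

\bibitem{Hu} F. Hu, {\em Cohomological and numerical dynamical degrees on
abelian varieties}, arXiv:1901.02618.

\bibitem{Huy} D. Huybrechts, {\em Lectures on K3 surfaces}, Cambridge
University Press, 2016.

\bibitem{Jang} J. Jang, {\em The representations of the automorphism groups
and the Frobenius invariants of K3 surfaces}, arXiv:1312.7634.

\bibitem{LM} M. Lieblich, D. Maulik, {\em A note on the cone conjecture for K3
surfaces in positive characteristic}, Math. Res. Lett. {\bf 25} (2018),
1879--1891; arXiv:1102.3377.

\bibitem{Mat} Y. Matsumoto, {\em Degeneration of K3 surfaces with
non-symplectic automorphisms}, arXiv:1612.07569.

\bibitem{MM} T. Matsusaka, D. Mumford, {\em Two fundamental theorems on
deformations of polarized varieties}, Amer. J. Math. {\bf 86} (1964),
668--684.

\bibitem{PSS} I. Piatetski-Shapiro, I. Shafarevich, {\em A Torelli theorem for
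algebraic surfaces of type K3}, Math. USSR Izv. {\bf 5} (1971), 547--588.

\bibitem{Shu} K. V. Shuddhodan, {\em Constraints on the cohomological
correspondence associated to a self map}, arXiv:1803.06461.

\bibitem{Truong} T. T. Truong, {\em Relations between dynamical degrees,
Weil's Riemann hypothesis and the standard conjectures}, arXiv:1611.01124.

\bibitem{Xie} J. Xie, {\em Numerical spectrums control cohomological
spectrums}, arXiv:2412.01216.

\end{thebibliography}

\end{document}
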